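\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\boldsymbol\varrho}
\newcommand{\dd}{\boldsymbol\delta}
\newcommand{\kk}{\boldsymbol\kappa}
\newcommand{\sg}{\boldsymbol\sigma}
\newcommand{\mm}{\boldsymbol\mu}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\hh}{\mathbf h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Lv}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sharp comparison of trigonometric ideal norms}
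\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wenzel proved that five sequences of ideal norms built from the exponential,
cosine and sine systems are uniformly equivalent. We show that four of them
differ by at most an absolute multiple of the operator norm, and we find the
best factors for the fifth.

The sine--cosine and cosine--sine constants have a quotient tending to $1$
uniformly over all operators. We decide exactly which pairs behave in this
way. Finally, the norms of degree $2^m$ are uniformly equivalent to the norm of
the dyadic Hilbert transform of depth $m$.
\end{abstract}
\maketitle

\section{Introduction}

For a Banach space $X$, consider the least constants in
\[
 \Big\|\sum_{k=1}^n x_k\sin kt\Big\|_{L_2}\le
 c_n^+\Big\|\sum_{k=1}^n x_k\cos kt\Big\|_{L_2},\quad
 \Big\|\sum_{k=1}^n x_k\cos kt\Big\|_{L_2}\le
 c_n^-\Big\|\sum_{k=1}^n x_k\sin kt\Big\|_{L_2}.
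\]
They belong to a family of five sequences of ideal norms, each of which is
bounded precisely on $UMD$ spaces. Wenzel \cite{W94} proved that the five
sequences are uniformly equivalent, by a chain of inequalities with constants
such as $2$, $9$ and $96$.

We replace this equivalence by sharp estimates. For the constants above they
give
\[
 |c_n^+-c_n^-|\le C\qquad\text{and}\qquad
 \Big|\frac{c_n^+}{c_n^-}-1\Big|\le C\,\frac{\log\log n}{\log n},
\]
with $C$ independent of $X$. The main tool is an exact formula for the effect
of a random thinning on the Hilbert matrix. We also show that the natural
extension of the second estimate to all four sine--cosine norms is false.
Lastly, we add a martingale quantity to the list of equivalent sequences.

The general theory of these norms, up to constant factors, is developed in
\cite{PW}. The closest later results that we know concern the limit
$n=\infty$. Os\k{e}kowski and Yaroslavtsev \cite{OY}, extending Ba\~nuelos and
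Kwa\'snicki \cite{BK}, showed that the vector-valued discrete and continuous
Hilbert transforms have the same norm. Domelevo and Petermichl \cite{DP} showed
that this norm is equivalent to that of a dyadic shift. Lorist and van Neerven
\cite{LN} showed that it is not linearly comparable with the $UMD$ constant.
Our estimates hold for each finite $n$, so they also describe the rate of growth
for spaces without the $UMD$ property.

\section{Ideal norms}

Banach spaces are complex. The letter $C$ and the symbol $O$ refer to absolute
constants. For $T:X\to Y$ and an operator $A$ on a scalar $L_2$ space, we write
$\|A\otimes T\|$ for the norm from $L_2^X$ to $L_2^Y$.

We often use Schur's test. If the norms of the entries of a matrix, or of a
kernel, have row and column sums at most $c$, then the induced operator between
vector-valued $L_2$ spaces has norm at most $c$.

Let $H_n$ be the $n\times n$ matrix with zero diagonal and entries
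$1/(\pi(h-k))$ for $h\ne k$. For a dyadic interval $I\subseteq[0,1)$ with halves
$I_-$ and $I_+$, let $h_I=|I|^{-1/2}(1_{I_+}-1_{I_-})$. For $j\ge1$, define
\[
 S_jh_{I_+}=h_{I_-},\qquad S_jh_{I_-}=-h_{I_+}\qquad(|I|=2^{1-j}),
\]
and let $S_j$ vanish on the constants and on all other Haar functions.

\begin{definition}
We put
\[
 \kk_n(T):=\|H_n\otimes T\|,\qquad
 \sg_m(T):=\|(S_1+\dots+S_m)\otimes T\|.
\]
Moreover, $\mm_m(T)$ is the least $c$ such that
$\|\sum_{k=1}^m\pm Td_k\|_{L_2}\le c\,\|\sum_{k=1}^md_k\|_{L_2}$ for all signs
and all $X$-valued dyadic martingale differences.
\end{definition}

Apart from the factor $1/\pi$, the norms $\kk_n$ and $\mm_m$ are those of
\cite{W04}. The infinite sum $\sum S_j$ is the dyadic Hilbert transform of
\cite{DP}.

\section{Trigonometric orthonormal systems}

On the circle $\T$ with normalized measure, let $e_k=\exp(ikt)$,
$c_k=\sqrt2\cos kt$ and $s_k=\sqrt2\sin kt$. Taking $k=1,\dots,n$ gives the
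systems $\mathcal E_n$, $\mathcal C_n$ and $\mathcal S_n$.

\begin{definition}
For orthonormal systems $\mathcal A_n=(a_k)$ and $\mathcal B_n=(b_k)$, the
numbers $\rr(T|\mathcal B_n,\mathcal A_n)$ and
$\dd(T|\mathcal B_n,\mathcal A_n)$ are the least constants in
\[
 \Big\|\sum_{k=1}^nTx_k\,b_k\Big\|_{L_2}\le
 c\,\Big\|\sum_{k=1}^nx_ka_k\Big\|_{L_2}
 \quad\text{and}\quad
 \Big\|\sum_{k=1}^nT\Big(\int f\,\overline{a_k}\Big)b_k\Big\|_{L_2}
 \le c\,\|f\|_{L_2},
\]
respectively. We abbreviate
\begin{gather*}
 \rr_n^+=\rr(\mathcal S_n,\mathcal C_n),\qquad
 \rr_n^-=\rr(\mathcal C_n,\mathcal S_n),\\
 \dd_n^+=\dd(\mathcal S_n,\mathcal C_n),\qquad
 \dd_n^-=\dd(\mathcal C_n,\mathcal S_n),\qquad
 \dd_n^0=\dd(\mathcal E_n,\mathcal E_n).
\end{gather*}
\end{definition}

All five norms are at least $\|T\|$. From \cite{W94} we use the elementary
inequalities
\begin{equation}\label{easy}
 \rr_n^\pm\le\dd_n^\pm\le2\,\dd_n^0 .
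\end{equation}
Let $J$ be the Fourier multiplier $\sgn k$ on $\T$. Thus
$\hh(T):=\|J\otimes T\|\le\infty$ is the norm of the periodic Hilbert
transform. Let $\hh_n(T)$ be the norm of $J\otimes T$ on trigonometric
polynomials of degree at most $n$. Clearly $\rr_n^\pm\le\hh_n\uparrow\hh$.

\section{Main results}

\begin{theorem}\label{T1}
Let $\al_n$ be one of $\rr_n^+,\rr_n^-,\dd_n^+,\dd_n^-$. For all $T$ and $n$,
\[
 |\al_n(T)-\kk_n(T)|\le C\|T\|
\]
and
\[
 \tfrac12\,\kk_n(T)-C\|T\|\le\dd_n^0(T)\le\tfrac2\pi\,\kk_n(T)+C\|T\|.
\]
The factors $\frac12$ and $\frac2\pi$ are best possible, even for identity maps.
\end{theorem}

When the norms are of the size of $\|T\|$, this says nothing sharp about their
quotients. The next theorem covers that range as well.

\begin{theorem}\label{T2}
Let $n\ge3$ and $\eps_n=\log\log n/\log n$. For all operators,
\[
 \rr_n^\pm\le(1+C\eps_n)\,\rr_n^\mp,\qquad
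 \dd_n^\pm\le(1+C\eps_n)\,\dd_n^\mp,\qquad
 \dd_n^0\le(1+C\eps_n)\,\rr_n^\pm .
\]
For every choice of signs, $\limsup_n\sup_{T\neq0}\al_n(T)/\be_n(T)$ is given
by the table
\[
 \begin{array}{c|ccc}
  &\be_n=\dd_n^0&\be_n=\rr_n^\pm&\be_n=\dd_n^\pm\\ \hline
  \al_n=\dd_n^0&1&1&1\\
  \al_n=\rr_n^\pm&2&1&1\\
  \al_n=\dd_n^\pm&2&\gamma&1
 \end{array}
\]
where $1<\gamma\le2$.
\end{theorem}

\begin{corollary}\label{C1}
For every $T$, we have $\sup_n\rr_n^+(T)=\sup_n\rr_n^-(T)=\hh(T)$.
\end{corollary}

\begin{theorem}\label{T3}
Let $\al_n$ be any of the five trigonometric norms. For $n\ge2$ and
$m=\lceil\log_2n\rceil$,
\[
 C^{-1}\sg_m(T)\le\al_n(T)\le C\sg_m(T).
\]
\end{theorem}

Letting $n\to\infty$ recovers the $L_2$ equivalence of \cite{DP}, though not
its numerical constants. We also obtain finite versions of the inequalities of
Bourgain \cite{Bo} and Burkholder \cite{Bu}.

\begin{corollary}\label{C2}
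For $T:X\to Y$, $U:Y\to Z$ and $m\ge1$,
\[
 \mm_m(UT)\le C\al_{2^m}(U)\,\al_{2^m}(T),\qquad
 \al_{2^m}(UT)\le C\mm_m(U)\,\mm_m(T).
\]
\end{corollary}

\begin{remark}
By \cite{LN}, one cannot replace $\sg_m$ by $\mm_m$ in either half of
Theorem~\ref{T3}. We have not determined the exact value of $\gamma$, and we do
not claim that the rate $\eps_n$ is optimal.
\end{remark}

\section{Proof of the estimates}

Fix $0<q,r<1$. Let $\Omega\subseteq\Z$ be the random set whose indicator is the
stationary Markov chain that passes from $1$ to $0$ with probability $(1-q)r$
and from $0$ to $1$ with probability $qr$. The indicator has mean $q$ and
covariances $q(1-q)(1-r)^{|h-k|}$. For $d,e\ge1$, let $p(d,e)$ be the
probability, given $0\in\Omega$, that $d$ is the $e$-th point of $\Omega$ to
the right of $0$. Clearly
\begin{equation}\label{pde}
 \sum_dp(d,e)=1,\qquad p(e,e)\ge1-re .
\end{equation}

\begin{lemma}\label{renewal}
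$\displaystyle\sum_{e\ge1}\frac{p(d,e)}e=\frac{1+(1-r)^d-(1-qr)^d}d$.
\end{lemma}

\begin{proof}
Given $0\in\Omega$, the successive gaps of $\Omega$ are independent with
generating function
\[
 \varphi(z)=\big(1-(1-q)r\big)z+\frac{q(1-q)r^2z^2}{1-(1-qr)z}
 =1-\frac{(1-z)\big(1-(1-r)z\big)}{1-(1-qr)z}.
\]
Hence $\sum_{d,e}p(d,e)z^d/e=\sum_e\varphi(z)^e/e=-\log(1-\varphi(z))$.
Now compare coefficients.
\end{proof}

\begin{proposition}\label{thin}
Let $B$ and $A_d$, $d\in\Z$, be operators from $E$ to $F$ such that
\[
 A_d=B/d+R_d,\qquad\|R_d\|\le c/d^2\qquad(d\ne0).
\]
Let $a(N)$ be the norm of $(A_{h-k})_{h,k=1}^N$ from $\ell_2^N(E)$ to
$\ell_2^N(F)$. For $2\le n\le N$,
\[
 0\le a(N)-a(n)\le C\,\frac{\log(2N/n)}{\log n}\,a(N)+Cc\,n^{-1/8}.
\]
\end{proposition}

\begin{proof}
Monotonicity is obvious. Put $q=n/(2N)$, and let $\nu(h)$ be the rank of $h$ in
$\Omega_N=\Omega\cap[1,N]$. Consider the random $N\times N$ matrix with entries
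$q^{-1}A_{\nu(h)-\nu(k)}$ for $h,k\in\Omega_N$, and zero elsewhere. Its
expectation $A^{(r)}$ is the Toeplitz matrix with
\[
 A^{(r)}_0=A_0,\qquad A^{(r)}_{\pm d}=\sum_ep(d,e)A_{\pm e}\quad(d\ge1).
\]

The number $|\Omega_N|$ has mean $n/2$ and variance at most $2qN/r=n/r$. So it
exceeds $n$ with probability at most $4/(rn)$. Pair the random matrix with unit
vectors $x\in\ell_2^N(E)$ and $y\in\ell_2^N(F')$. The result is always bounded
by $a(N)/q$. If $|\Omega_N|\le n$, it is bounded by
$q^{-1}a(n)\|1_\Omega x\|\,\|1_\Omega y\|$, and this has expectation at most
$a(n)$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{Ar}
 \|A^{(r)}\|\le a(n)+\frac{4\,a(N)}{qrn}.
\end{equation}

Write $w_r(d)=(1-r)^{|d|}$. We apply Lemma~\ref{renewal} to the terms $B/e$ and
\eqref{pde} to the terms $R_e$. This gives
\[
 \sum_{d\in\Z}\big\|A^{(r)}_d-\big(1+w_r(d)-w_{qr}(d)\big)A_d\big\|
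 \le Cc\sum_{e\ge1}\frac{\min(1,re)}{e^2}\le Cc\sqrt r .
\]
Let $m=\lfloor\log n/(4\log(1/q))\rfloor$. If $m=0$, the assertion is trivial.
Otherwise put $r_i=n^{-1/4}q^i$, so that $r_m\ge n^{-1/2}$, and average over
$r=r_0,\dots,r_{m-1}$. The sum telescopes. Up to an error of norm
$Cc\,n^{-1/8}$, the average of the matrices $A^{(r)}$ has entries
\[
 A_d+\tfrac1m\big(w_{r_0}(d)-w_{r_m}(d)\big)A_d .
\]
The numbers $w_r(d)$ are the Fourier coefficients of a Poisson kernel. Hence
multiplying the entries by $w_r(h-k)$ is an average of conjugations by diagonal
isometries, and does not increase the norm. By \eqref{Ar},
\[
 a(N)\le a(n)+\big(4n^{-1/2}+2/m\big)a(N)+Cc\,n^{-1/8}.\qedhere
\]
\end{proof}

For the rest of this section we fix $T$ with $\|T\|=1$ and omit it from the
notation. We use three kernels on $\R$:
\begin{align*}
 k_1(t)&=2\int_0^1(1-\xi)\sin2\pi\xi t\,d\xi
   =\frac1{\pi t}-\frac{\sin2\pi t}{2\pi^2t^2},\\
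 k_2(t)&=2\int_0^1\sin2\pi\xi t\,d\xi=\frac{1-\cos2\pi t}{\pi t},\\
 k_3(t)&=2\int_0^1\cos2\pi\xi t\,d\xi=\frac{\sin2\pi t}{\pi t}.
\end{align*}
For integers $N\ge1$, let $a_j(N)$ be the norm of the operator with kernel
$k_j(t-s)T$ on $L_2^X(0,N)$. Let $P_1,P_2,P_3$ be the convolutions on $\R/\Z$
with $p_1=1$, $p_2=1-\cos2\pi t$ and $p_3=\sin2\pi t$.

\begin{lemma}\label{blocks}
Proposition~\ref{thin} applies to each $a_j$ with an absolute constant $c$.
Moreover, $a_j(N)=\kk_N(P_j\otimes T)+O(1)\le C\log 2N$, and
\[
 \kk_N(P_1\otimes T)=\kk_N(P_2\otimes T)=\kk_N,\qquad
 \tfrac12\kk_N\le\kk_N(P_3\otimes T)\le\tfrac2\pi\kk_N .
\]
\end{lemma}

\begin{proof}
Identify $L_2^X(0,N)$ with $\ell_2^N(L_2^X(0,1))$. For $0\le s,t\le1$ and
integers $d\ne0$,
\[
 k_j(d+t-s)=\frac{p_j(t-s)}{\pi d}+O(d^{-2}).
\]
So we obtain a Toeplitz matrix with $B=\pi^{-1}P_j\otimes T$ and bounded
diagonal. The estimates of $a_j$ follow from Schur's test.

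By the theorems of Young and Fubini,
$\kk_N(P_j\otimes T)\le\|p_j\|_{L_1}\kk_N$. Testing on functions
$x_k\exp(2\pi ilt)$ gives $\kk_N(P_j\otimes T)\ge|\widehat p_j(l)|\,\kk_N$.
Take $l=0$ for $j=1,2$, and $l=1$ for $j=3$.
\end{proof}

Next, put $L=n+\frac12$. Let $b_1(n),b_2(n),b_3(n)$ be the norms, after
tensoring with $T$, of the multipliers
\[
 \sgn k\,(1-|k|/L)_+,\qquad \sgn k\,1_{|k|\le n},\qquad 1_{|k|\le n}
\]
on $\T$. Let $b_j^+(n)$ and $b_j^-(n)$ be the norms of their restrictions to
even functions of mean zero and to odd functions, respectively. The following
lemma is a quantitative form of de Leeuw's transference \cite{dL}.

\begin{lemma}\label{transfer}
We have $b_j(n)\le a_j(N)+CL/N$ for all $N$, and
$a_j(N)\le b_j^\pm(n)+CN/L$ for $N\le L/8$.
\end{lemma}

\begin{proof}
Rescale the circle to $\R/L\Z$. By Poisson summation, the $j$-th multiplier is,
up to a unimodular factor, convolution with
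\[
 k_j^L(t)=\lim_{M\to\infty}\sum_{|l|\le M}k_j(t+lL).
\]
The formula applies because the Fourier transform of $k_j$ is compactly
supported and piecewise smooth, and its only possible jump on $L^{-1}\Z$ is an
odd jump at $0$. We claim that, for $|t|\le L/2$,
\begin{equation}\label{tails}
 |k_j^L(t)-k_j(t)|\le\frac CL,\qquad
 \Big|\sum_lk_j(t+lL)\min\Big(1,\frac{|t+lL|}N\Big)\Big|\le\frac CN .
\end{equation}
The term $l=0$ of the second sum is $O(1/N)$. For $s=t+lL$ with $l\ne0$, the
value $k_j(s)$ is a combination of $1/s$, $(-1)^l/s$ and $(-1)^l/s^2$ with
bounded coefficients depending only on $t$. The last two produce alternating
series with decreasing terms on each half-line. The first does so when the
points $s$ are ordered by modulus. Estimating each series by its first term
proves \eqref{tails}.

Let $f$ and $g$ be $L$-periodic with values in $X$ and $Y'$. For
$I=(\tau,\tau+N)$,
\[
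 \Big|\int_I\!\int_Ik_j(t-s)\langle Tf(s),g(t)\rangle\,ds\,dt\Big|
 \le a_j(N)\,\|f\|_{L_2(I)}\|g\|_{L_2(I)} .
\]
Integrate over $0\le\tau\le L$ and divide by $N$. It follows that convolution
with the periodization of $k_j(t)(1-|t|/N)_+T$ has norm at most $a_j(N)$. By
\eqref{tails}, this periodization is within $CL/N$ of $k_j^LT$ in $L_1(0,L)$.
This proves the first inequality.

For the second, let $I$ have length $N$ and centre $L/8$. Extend
$f\in L_2^X(I)$ to an even or odd function supported on $\pm I$ and $L/2\pm I$
and satisfying $f(t+L/2)=-f(t)$. The extension has mean zero and norm $2\|f\|$.
Its image has the same norm on each of the four intervals. These intervals are
at least $L/8$ apart. So, by \eqref{tails} and $|k_j(t)|\le C/|t|$, the image
on $I$ equals $\int_I\big(k_j(t-s)+O(1/L)\big)Tf(s)\,ds$. Schur's test finishes
the proof.
\end{proof}

\begin{lemma}\label{stable}
Let $n$ exceed a suitable absolute constant. If $8\le\lambda\le(\log n)^2$ and
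$n/\lambda\le m\le\lambda n$, then $b_j(m)$, $b_j^+(m)$ and $b_j^-(m)$ differ
from $a_j(n)$ by at most
\[
 C\Big(\frac1\lambda+\frac{\log\lambda}{\log n}\,a_j(n)\Big).
\]
\end{lemma}

\begin{proof}
Put $N_-=\lfloor n/\lambda^2\rfloor$ and $N_+=\lceil\lambda^2n\rceil$. By
Lemma~\ref{transfer}, all four numbers lie between $a_j(N_-)-C/\lambda$ and
$a_j(N_+)+C/\lambda$. By Proposition~\ref{thin},
\[
 a_j(N_+)-a_j(N_-)\le C\,\frac{\log\lambda}{\log n}\,a_j(N_+)+\frac C\lambda .
\]
For large $n$ the coefficient of $a_j(N_+)$ on the right is at most $\frac12$.
Hence $a_j(N_+)\le2a_j(n)+C/\lambda$, and the lemma follows.
\end{proof}

\begin{lemma}\label{ident}
For $m\ge n$, we have
\begin{gather*}
 b_2^\pm(n)\le\dd_n^\pm\le b_2(n),\qquad
 |\dd_n^0-b_3(\lfloor n/2\rfloor)|\le1,\\
 b_1^\pm(n)\le\rr_n^\pm\le\hh_n\le b_1(m)+n/m,\qquad
 \dd_n^0\le b_1(m)+\sqrt{n/m}.
\end{gather*}
\end{lemma}

\begin{proof}
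Up to a unimodular factor, the operator defining $\dd_n^\pm$ is the second
multiplier applied to the even or odd part of $f$. Taking these parts is
contractive. By modulation $\dd_{2l+1}^0=b_3(l)$, and a single frequency
contributes at most $1$. This proves the first line.

The multiplier $(1-|k|/L)_+$ is an average of translations, which gives
$b_1^\pm(n)\le\rr_n^\pm$.

Now let $L=m+\frac12$, $F(\xi)=\sgn\xi\,(1-|\xi|/L)_+$ and $G=\sgn-F$. For
$|k|\le n$ we have $G(k)=k/L$. Bernstein's inequality holds in $L_2^X$, by
M.~Riesz's interpolation formula. Hence $\hh_n\le b_1(m)+n/L$.

Finally, with $\xi=2k-1$,
\[
 1_{[1,n]}(k)=\tfrac12\big(F(\xi)-F(\xi-2n)\big)
 +\tfrac1{2L}\big(1_{[-L,L]}*1_{[0,2n]}\big)(\xi).
\]
For $l\in\Z$, the multiplier $F(2k-l)$ has norm at most $b_1(m)$, as one sees
from the isometry $f\mapsto e^{-ilt}f(2t)$. By Plancherel's theorem, the last
summand is the Fourier transform of a function of $L_1(\R)$ norm at most
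$\sqrt{n/L}$.
\end{proof}

\begin{proposition}\label{estimates}
The displayed inequalities of Theorems~\ref{T1} and~\ref{T2} hold. Moreover,
$\hh_n\le(1+C\eps_n)\rr_n^\pm$ for $n\ge3$, and
\begin{equation}\label{d0}
 \dd_n^0=\kk_n(P_3\otimes T)+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Bounded values of $n$ are covered by enlarging $C$. For $\lambda=8$ the error
in Lemma~\ref{stable} is $O(1)$, since $a_j(n)\le C\log n$. So
Lemma~\ref{ident}, with $m=n$, yields
\begin{equation}\label{add}
 \rr_n^\pm=a_1(n)+O(1),\quad\dd_n^\pm=a_2(n)+O(1),\quad\dd_n^0=a_3(n)+O(1).
\end{equation}
Lemma~\ref{blocks} now gives \eqref{d0} and the inequalities of
Theorem~\ref{T1}.

Since the norms are at least $1$, \eqref{add} also shows that
$1+a_1(n)\le C\rr_n^\pm$ and $1+a_2(n)\le C\dd_n^\pm$. Take
$\lambda=(\log n)^2$ and $m=\lfloor\lambda n\rfloor$. By Lemmas~\ref{stable}
and~\ref{ident},
\[
 \max(\hh_n,\dd_n^0)\le b_1^\pm(n)+C\eps_n\big(1+a_1(n)\big)
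 \le(1+C\eps_n)\,\rr_n^\pm .
\]
In the same way, $b_2(n)\le(1+C\eps_n)\dd_n^\pm$. It remains to recall that
$\rr_n^\mp\le\hh_n$ and $\dd_n^\mp\le b_2(n)$.
\end{proof}

\section{Optimality of the constants}

\begin{proposition}\label{examples}
For $X=C(\T)$ we have $\kk_n(X)\to\infty$ and
$\dd_n^0(X)/\kk_n(X)\to2/\pi$. For every $\eps>0$ there is a space $X$ with
$\kk_n(X)\to\infty$ and $\dd_n^0(X)\le(\frac12+\eps)\kk_n(X)+C$.
\end{proposition}

\begin{proof}
For $X=C(\T)$, test on $f(t)=\varphi(t+\cdot)$. This shows that $\dd_n^0(X)$ is
at least the Lebesgue constant $\frac4{\pi^2}\log n+O(1)$. Schur's test gives
$\kk_n(X)\le\frac2\pi\log n+O(1)$. Together with Proposition~\ref{estimates},
this proves the first claim.

Let $0<\theta<1$ and $1/p=(1+\theta)/2$. Put $X_0=\C$ and
$X_{m+1}=L_p(L_{p'}(X_m))$, both spaces being taken over two points of mass
$\frac12$. Qiu \cite{Q} proved that the $UMD$ constants of $X_m$ tend to
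infinity. So the $\ell_2$-sum $X$ of the $X_m$ is not $UMD$. By \cite{Bo} we
have $\hh(X)=\infty$, and Proposition~\ref{estimates} gives
$\kk_n(X)\to\infty$.

The norm of $P_3$ is $\frac12$ on Hilbert-valued $L_2$, and at most
$\frac2\pi$ on any vector-valued $L_2$. Interpolation of mixed norms between
$p=2$ and $p=1$ gives $\|P_3\otimes I_X\|\le\frac12(4/\pi)^\theta$. Now use
\eqref{d0} with $\theta$ small.
\end{proof}

It remains to prove $\gamma>1$. We shall show that if the Hilbert transform
nearly attains its norm on the first $K$ powers of a unimodular function, then
its action on the next power is almost determined. Partial sums are subject to
no such constraint. Plurisubharmonic test functions are a classical tool for
conjugate functions; see \cite{Ga,OY}.

Let $H_0^2$ be the closed span of $e_1,e_2,\dots$ in $L_2(\T)$. We call a
bounded sequence in $L_2(\T)$ \emph{almost analytic} if its distance from
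$H_0^2$ tends to $0$. The index of the sequence is suppressed.

Let $\varphi$ be a sequence of functions with almost analytic coordinates and
with values in a cone $\mathcal K\subseteq\C^d$. Choose nonzero analytic
polynomials $\Phi$ with $\Phi(0)=0$ and $\|\Phi-\varphi\|_{L_2}\to0$. Call
$\Psi:\C^d\to\R$ \emph{admissible} if it is continuous and
$\Psi(tx)=t^2\Psi(x)$ for $t\ge0$. Along a subsequence,
\[
 I(\Psi):=\lim\int_\T\Psi(\Phi)=\lim\int_\T\Psi(\varphi)
\]
exists for every admissible $\Psi$. It depends only on the values of $\Psi$ on
$\mathcal K$.

Let $dg$ be $\frac2\pi\log\frac1{|z|}$ times area measure on the unit disc. The
image of $|\Phi'|^2dg$ under $z\mapsto(\Phi/|\Phi|,\Phi'/|\Phi'|)$ has mass
$\|\Phi\|_{L_2}^2$. Along a further subsequence, these images converge weakly
to a measure $\omega$ on pairs $(x,\xi)$ of unit vectors. Since the
construction applies to every subsequence, the passage to subsequences is
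harmless below.

We write $\Lv\Psi=\partial_\zeta\bar\partial_\zeta\Psi(x+\zeta\xi)|_{\zeta=0}$
for the Levi form. For holomorphic $P$, we write $\dot P$ for the derivative at
$x$ in the direction $\xi$.

\begin{lemma}\label{green}
Let $\Psi$ be admissible.
\begin{enumerate}
\item[(a)] If $\Psi$ is $C^2$ off the origin, then
 $I(\Psi)=\int\Lv\Psi\,d\omega$.
\item[(b)] If $\Psi$ is plurisubharmonic, and $C^2$ on an open cone $W$, then
 $I(\Psi)\ge\int_{x\in W}\Lv\Psi\,d\omega$.
\item[(c)] If a homogeneous polynomial $P$ vanishes on $\mathcal K$, then
 $P=\dot P=0$ almost everywhere with respect to $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Green's formula reads
$\int_\T\Psi(\Phi)=\int\partial\bar\partial(\Psi\circ\Phi)\,dg$, which gives
(a). In (b), we discard the nonnegative Riesz mass outside $\Phi^{-1}(W)$ and
use the lower semicontinuity of $1_W\Lv\Psi$.

For (c), let $l=\deg P$ and $\Psi=|P|^{1/l}|x|$. This function is
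plurisubharmonic. Where $P\ne0$, we have
$\Lv\Psi=\Psi\,(\Lv\log|x|+|\partial\log\Psi|^2)>0$, because the first summand
is positive unless $\xi\in\C x$, and then the second is positive. Since
$I(\Psi)=0$, part (b) gives $P=0$ almost everywhere. Applying (a) to
$|P|^2|x|^{2-2l}$ now gives $\int|\dot P|^2d\omega=0$.
\end{proof}

\begin{lemma}\label{diagonal}
Let $a,b$ be bounded sequences of real functions in $L_2$, and let $u,v$ be
sequences of unimodular functions. If $au^k+(\sgn k)\,bv^k$ is almost analytic
for $1\le|k|\le5$, then $\int|ab|\,|u-v|^2\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subseteq\C^{10}$ consist of the points
$x_k=au^k+(\sgn k)bv^k$ with $a,b\in\R$ and $|u|=|v|=1$. Write
$x^\pm=(x_{\pm1},\dots,x_{\pm5})$.

Let $f(u,v)$ be a real symmetric polynomial of degree at most $2$ in each
variable. Expand $uv(u-v)^2f=2\sum c_{jk}u^jv^k$, and put
$Q_f(y)=\sum c_{jk}y_jy_k$. The expanded polynomial vanishes for $u=v$. Hence,
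on $\mathcal K$,
\[
 Q_f(x^+)=ab\,uv(u-v)^2f(u,v)=-\overline{Q_f(x^-)}.
\]
Let $q=Q_1(x^+)=x_1x_3-x_2^2$. We have to show that $I(|q|)=0$. On
$W=\{q\ne0\}$ define the holomorphic functions $s=Q_{u+v}(x^+)/q$ and
$p=Q_{uv}(x^+)/q$. On $\mathcal K\cap W$ they equal $u+v$ and $uv$.

\emph{Step 1: $\dot s=\dot p=0$ almost everywhere on $W$.}
Let $f$ be $u+v$ or $uv$, and put
\[
 A=(Q_1,Q_f,Q_{f^2})(x^+),\quad B=-(Q_1,Q_f,Q_{f^2})(x^-),\quad
 D=A-\overline B .
\]
The function $\Psi_\eta=(|D|^2+\eta^2|A|^2)^{1/2}$ is the norm of a
pluriharmonic vector. So it is plurisubharmonic, and
$I(\Psi_\eta)=\eta I(|A|)$. By (b) and Fatou's lemma,
$\liminf_{\eta\to0}\Lv\Psi_\eta=0$ almost everywhere on $W$.

If $D=0$, then $\Lv\Psi_\eta\ge|\dot A|^2/(2\eta|A|)$, so $\dot A=0$. If
$D\neq0$, then $\Lv|D|=0$. This means that
$\zeta\dot A-\overline{\zeta\dot B}\in\R D$ for all $\zeta\in\C$. In both cases
$\dot A=\lambda D$ for some $\lambda\in\C$.

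Let $\beta$ be the symmetric bilinear form on $\C^3$ with
$\beta(y,y)=y_1y_3-y_2^2$. By (c),
\[
 \beta(A,A)=\beta(\overline B,\overline B)=\beta(A,\dot A)=0
\]
almost everywhere. If $\lambda\ne0$, it follows that $\beta(A,\overline B)=0$.
Isotropic subspaces of $\beta$ have dimension at most one, so
$\overline B\in\C A$. Thus $\dot A\in\C A$ in every case, and $A_2/A_1$ has
derivative zero.

\emph{Step 2.} Where $qp\ne0$, put $w_+=(sx_1-x_2)/p$ and
$w_-=sx_{-1}-px_{-2}$. On $\mathcal K\cap W$ we have $w_\pm=a\pm b$, and hence
\begin{equation}\label{rel}
 4q=(w_+^2-w_-^2)\,p\,(s^2-4p).
\end{equation}
Choose a smooth function $\chi(s,p)\ge0$ with compact support in $\{p\ne0\}$
that equals $1$ for $|s|\le2$, $|p|=1$. For $M\geq1$ put
\[
 \ell=\log(|q|/|x|^2)\le0,\qquad\theta(\ell)=(1+\ell/M)_+^3 .
\]
For $w=w_\pm$, consider $\Psi_M=\chi\,(\im w)^2\,\theta(\ell)$, extended by
zero. It is $C^2$ off the origin and vanishes on $\mathcal K$.

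By Step 1, we may treat $s$ and $p$ as constants when computing Levi forms. In
particular, $w$ and $\dot w$ are bounded where $\chi\neq0$. Almost everywhere
on $W$,
\[
 \Lv\Psi_M\ge\chi\Big(\tfrac12\theta|\dot w|^2
 -2\theta'|\im w|\,|\dot w|\,|\partial\ell|
 +\theta''(\im w)^2|\partial\ell|^2+\theta'(\im w)^2\Lv\ell\Big).
\]
We have $(\theta')^2=\frac32\theta\theta''$ and $|\Lv\ell|\le1$. So the right
side is bounded below, uniformly in $M$. It tends to $\frac12\chi|\dot w|^2$ as
$M\to\infty$. By (a) and Fatou's lemma, $\chi\dot w_\pm=0$ almost everywhere on
$W$.

\emph{Step 3.} Clear denominators in \eqref{rel}, multiply by $q$, and apply
(c). With Steps 1 and 2, this yields $\chi\dot q=0$ almost everywhere on $W$.
Hence the Levi form of $\chi|q|\theta(\ell)$ is $O(1/M)$ almost everywhere,
because only $|x|$ remains to be differentiated. By (a),
$I(\chi|q|\theta(\ell))\to0$. On the unit vectors of $\mathcal K$ these
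functions converge uniformly to $|q|$. So $I(|q|)=0$.
\end{proof}

\begin{lemma}\label{next}
Let $K>100$. Let $w$ be a sequence of real functions with $\|w\|_{L_2}\le1$,
and let $u$ be a sequence of unimodular functions. If $wu^k$ is almost analytic
for $1\le k\le K$, then
\[
 \limsup\dist(wu^{K+1},H_0^2)\le CK^{-1/3}.
\]
\end{lemma}

\begin{proof}
The cone $\mathcal K=\{(wu^k)_{k=1}^K:w\in\R,\ |u|=1\}$, without the origin,
lies in the complex manifold
\[
 V=\{(\alpha^{K-k}\beta^{k-1})_{k=1}^K:(\alpha,\beta)\ne(0,0)\},
\]
which is the cone over the rational normal curve. By (c), almost everywhere
$x\in V$ and $\xi$ is tangent to $V$. On $V$ we put
$u=\beta/\alpha\in\C\cup\{\infty\}$ and $w=\alpha^K/\beta$. Then $x_k=wu^k$,
and $w$ is holomorphic where $u\ne0$.

\emph{Step 1.} Fix $j\in\{K-1,K\}$, and put $y=-j\log|u|$. Consider
\begin{align*}
 \Psi_1&=|x_j|^2-\re w^2=|w|^2e^{-2y}-\re w^2&&\text{for }y\le3,\\
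 \Psi_2&=12(\im w)^2/(y+3)&&\text{for }-2\le y\le j,\\
 \Psi_3&=100|x_1|^2/j=100|w|^2e^{-2y/j}/j&&\text{on all of }V.
\end{align*}
All three are plurisubharmonic; for $\Psi_2$, note that it is a convex function
of the pluriharmonic functions $\im w$ and $y$. Let $\Psi$ be the maximum of
those that are defined at a given point. We have
\begin{align*}
 \Psi_1&\le2(\im w)^2\le\Psi_2&&\text{for }0\le y\le3,\\
 \Psi_2&\le12|w|^2\le\Psi_1&&\text{for }-2\le y\le-3/2,\\
 \Psi_2&\le12|w|^2/j\le\Psi_3&&\text{for }j-1\le y\le j.
\end{align*}
So $\Psi$ is continuous and plurisubharmonic on $V$. It equals $\Psi_1$ for
$y<-2$, and it equals $100w^2/j$ on $\mathcal K$.

The group $GL_2(\C)$ acts linearly and transitively on $V$ through
$(\alpha,\beta)$. Average $\Psi$ against a smooth approximate identity on this
group. We obtain smooth homogeneous plurisubharmonic functions on $V$. They
converge locally uniformly to $\Psi$, and with all derivatives where $y<-2$.
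Extend them to admissible functions smooth off the origin, and apply (a). Since
$\Lv\Psi_1=|\xi_j|^2$, the limit gives
\[
 \int_{|u|\ge3}|\xi_j|^2\,d\omega\le100/j .
\]

Put $G=(\Phi_{K-1},\Phi_K)$, and let $\Delta$ be the part of the disc where
$|G_2|\ge3|G_1|$. The closed set $\{|x_K|\ge3|x_{K-1}|\}$ meets $V$ where
$|u|\ge3$ or $u=0$. At $u=0$, tangent vectors satisfy $\xi_{K-1}=\xi_K=0$.
Weak convergence therefore gives
\begin{equation}\label{small}
 \limsup\int_\Delta|G'|^2\,dg\le C/K .
\end{equation}

\emph{Step 2.} We use a duality estimate in the style of Wolff's proof of the
corona theorem. Let $\chi$ be smooth, equal to $1$ on $[0,3]$ and to $0$ on
$[4,\infty]$, and put
\[
 \Gamma(z_1,z_2)=\chi(|z_2/z_1|)\,z_2^2/z_1 .
\]
This function is smooth off the origin and homogeneous of degree one, hence
Lipschitz. So $\Gamma(G)-wu^{K+1}\to0$ in $L_2$.

Let $\psi$ be an analytic polynomial with $\|\psi\|_{L_2}\le1$. Then
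$\int|\psi'|^2dg\le1$. Since $\Gamma(G)$ is holomorphic off $\Delta$ and
vanishes at $0$, Green's formula gives
\begin{equation}\label{wolff}
 \Big|\int_\T\Gamma(G)\psi\Big|\le
 C\int_\Delta\Big(\frac{|\psi|}{|G|}\,|G'|^2+|\psi'|\,|G'|\Big)dg .
\end{equation}
The function $\Theta=|\psi|^{3/2}|G|^{1/2}$ is subharmonic. With
$r=\langle G',G\rangle/|G|^2$, we have
\[
 \partial\bar\partial\Theta=\Theta\bigg(\Big|\frac{3\psi'}{4\psi}
 +\frac r4\Big|^2+\frac14\Big(\frac{|G'|^2}{|G|^2}-|r|^2\Big)\bigg)
\]
away from its zeros. Hence, where $|\psi|\ge|G|$,
\[
 (|\psi|/|G|)^{3/2}|G'|^2\le32\,\partial\bar\partial\Theta+18|\psi'|^2 .
\]
The integral of the right side against $dg$ is at most
$32\int_\T\Theta+18\le C$.

Split the first term in \eqref{wolff} according to whether
$|\psi|>K^{2/3}|G|$. On that set its integral is at most $CK^{-1/3}$, by the
last estimate. On the complement it has the same bound in the limit, by
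\eqref{small}. The second term is at most $CK^{-1/2}$ in the limit, by
\eqref{small} and the Cauchy--Schwarz inequality. These bounds are uniform in
$\psi$, and the supremum of the left side of \eqref{wolff} is
$\dist(\Gamma(G),H_0^2)$.
\end{proof}

\begin{proposition}\label{counter}
There is a finite rank operator $T$ with $\hh(T)<\liminf_n\dd_n^\pm(T)$.
\end{proposition}

\begin{proof}
Fix a large $K$, and let $\Lambda=\{\pm1,\dots,\pm K,K+1\}$. Let $X$ be
$\C^\Lambda$ with unit ball the absolutely convex hull of the points
$x(u)=(u^k)_{k\in\Lambda}$, $|u|=1$. Define $T_\eps:X\to C(\T)$ by
\[
 (T_\eps x)(v)=\sum_{1\le|k|\le K}(\sgn k)\,x_k\,\overline v^{\,k}
 -\eps\,x_{K+1}\,\overline v^{\,K+1}.
\]
Testing on $f(t)=x(e^{it})$ and evaluating at $v=e^{it}$ shows that
$b_2(K)\ge2K$ for this operator. By Lemmas~\ref{transfer} and~\ref{ident},
\[
 \liminf_n\dd_n^\pm(T_\eps)\ge\sup_Na_2(N)\ge b_2(K)\ge2K .
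\]
So it suffices to find $\eps>0$ with $\hh(T_\eps)<2K$. Suppose there is none.

Every simple $X$-valued function $f$ is a convex combination of functions
$a\,x(u)$ with $|a|=\|f(\cdot)\|$ and $|u|=1$. Hence, for each $\eps$, there
are complex functions $a,b$ of $L_2$ norm $1$ and unimodular functions $u,v$
such that
\[
 \re\sum_{1\le|k|\le K}(\sgn k)\big(J(au^k),bv^k\big)
 -\eps\re\big(J(au^{K+1}),bv^{K+1}\big)\ge2K-\frac\eps4 .
\]
Each scalar product has modulus at most $1$. It follows that
\begin{equation}\label{quarter}
 \re\big(J(au^{K+1}),bv^{K+1}\big)\le\tfrac14 ,
\end{equation}
and that each of the first $2K$ terms tends to $1$ along a sequence
$\eps\to0$. As $J$ is a selfadjoint contraction,
\[
 J(au^k)-(\sgn k)\,bv^k\to0,\qquad J(bv^k)-(\sgn k)\,au^k\to0
 \qquad(1\le|k|\le K).
\]
So $au^k+(\sgn k)bv^k$ and $\overline au^k+(\sgn k)\overline bv^k$ are almost
analytic for these $k$.

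Lemma~\ref{diagonal} now applies to $\re\lambda a$ and $\re\lambda b$ whenever
$|\lambda|=1$. Since
\[
 ab=\sum_\lambda\overline\lambda^{\,2}\,(\re\lambda a)(\re\lambda b),
 \qquad\lambda=1,\ e^{i\pi/4},\ i,\ e^{3i\pi/4},
\]
we obtain $\min(|a|,|b|)\,|u-v|\to0$ in $L_2$. Put $z=u$ where $|a|\ge|b|$, and
$z=v$ elsewhere. Then $au^k-az^k\to0$ and $bv^k-bz^k\to0$ for every $k$.

Consequently, Lemma~\ref{next} applies to $z$ with the real and imaginary parts
of $(a+b)/2$, and to $\overline z$ with those of $(a-b)/2$. In the limit, up to
errors $CK^{-1/3}$, the operator $J$ thus fixes $(a+b)z^{K+1}$ and changes the
sign of $(a-b)z^{K+1}$. Adding these two facts gives
\[
 \limsup\|J(au^{K+1})-bv^{K+1}\|_{L_2}\le CK^{-1/3}.
\]
For large $K$ this contradicts \eqref{quarter}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2} and of
Corollary~\ref{C1}]
Proposition~\ref{estimates} gives the inequalities and, as $n\to\infty$, the
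corollary. Proposition~\ref{examples} shows that the factors in
Theorem~\ref{T1} are optimal.

The inequalities of Theorem~\ref{T2} show that the table does not depend on the
signs. Together with \eqref{easy}, they give all its upper bounds, including
$\gamma\le2$. The entries $1$ are attained by the identity of $\C$. The entries
$2$ follow from the second example in Proposition~\ref{examples} and
Theorem~\ref{T1}. Finally, $\gamma>1$ follows from Proposition~\ref{counter}
and $\rr_n^\pm\le\hh$.
\end{proof}

\section{Proof of the martingale equivalence}

Again let $\|T\|=1$. In terms of the Rademacher functions,
\[
 S_j\big(r_{j+1}\varphi(r_1,\dots,r_j)\big)
 =-r_jr_{j+1}\,\varphi(r_1,\dots,r_{j-1},-r_j).
\]
Conjugation by the substitution $r_j\to-r_j$ changes the sign of $S_j$ and
fixes every other $S_i$. By convexity, for real coefficients,
\begin{equation}\label{uncond}
 \Big\|\sum_jt_jS_j\otimes T\Big\|\quad\text{is nondecreasing in each }|t_j|.
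\end{equation}
Put $D_m=S_1+S_3+\dots+S_{2m-1}$. The sum $S_2+S_4+\dots+S_{2m}$ acts as a copy
of $D_m$ on each half of $[0,1)$. Hence
\begin{equation}\label{odd}
 1\le\|D_m\otimes T\|\le\sg_{2m-1}\le\sg_{2m}\le2\|D_m\otimes T\|.
\end{equation}

Encode $(r_{2i-1},r_{2i})=(+,+),(-,+),(+,-),(-,-)$ by the digit
$x_i=0,1,2,3$. Then $S_{2i-1}$ averages over the later digits and acts on $x_i$
by $\varphi\mapsto\frac12(\varphi(x_i-1)-\varphi(x_i+1))$, modulo $4$.

Let $N=4^m$ and $L_i=4^{m-i}$, and identify a string of $m$ digits with
$x=\sum x_iL_i\in\{0,\dots,N-1\}$. The $(x,y)$ entry of $S_{2i-1}$ is
$\pm1/(2L_i)$ if $x$ and $y$ first differ at place $i$ and
$x_i-y_i\equiv\pm1\pmod4$. Otherwise it is zero.

\begin{proposition}\label{lower}
$\|D_m\otimes T\|\le\frac{4\pi}5\,\kk_N$.
\end{proposition}

\begin{proof}
Consider the group of permutations $x_i\mapsto x_i+g_i(x_1,\dots,x_{i-1})$
modulo $4$, with arbitrary functions $g_i$. The orbit of a pair $x\ne y$ is
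determined by the first place $i$ at which they differ and by $x_i-y_i$ modulo
$4$. Averaging the conjugates of $H_N$ over this group does not increase the
norm, and it replaces each entry by its mean over the orbit.

By antisymmetry, the mean over the orbit $(i,2)$ is zero, and the means over
$(i,1)$ and $(i,-1)$ are opposite. In the orbit $(i,1)$, the digit pairs
$(1,0)$, $(2,1)$, $(3,2)$ and $(0,3)$ are equally likely. For the first three,
$x-y$ is positive with mean $L_i$, so $1/(x-y)$ has mean at least $1/L_i$. For
the last, $|x-y|\ge2L_i$. The mean over the orbit is therefore at least
$5/(8\pi L_i)$.

Thus the averaged matrix is $\sum t_iS_{2i-1}$ with all $t_i\ge5/(4\pi)$. Now
apply \eqref{uncond}.
\end{proof}

For the converse we use Petermichl's averaging over grids \cite{Pe}. With the
usual order of the dyadic intervals, the average of the dyadic Hilbert
transform is zero \cite{DP}. With the order of quarters chosen above, the
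average of $D_m$ is not.

\begin{proposition}\label{upper}
$\kk_N\le C\|D_m\otimes T\|$.
\end{proposition}

\begin{proof}
Regard $D_m$ as an integral operator on $(0,N)$ with kernel constant on unit
squares, and repeat it on every interval $(lN,(l+1)N)$. The average of its
translates has convolution kernel $\sum_i\varphi(t/L_i)/(2L_i)$. Here $\varphi$
is odd, is linear between integers, vanishes beyond $4$, and takes the values
$0,\frac34,0,-\frac14,0$ at $0,1,2,3,4$.

Next average over dilations by $\lambda\in(1,4)$ with measure
$d\lambda/(\lambda\log4)$. We obtain the bounded odd kernel
\[
 k(t)=\frac1{2\log4}\int_1^N\varphi\Big(\frac tL\Big)\frac{dL}{L^2}
 =\frac1{2t\log4}\int_{t/N}^t\varphi(s)\,ds .
\]
Convolution with $k\,T$ has norm at most $\|D_m\otimes T\|$. Since
$\int_0^4\varphi=\frac12$,
\[
 k(t)=\frac1{4t\log4}+O\Big(\frac{|t|}{N^2}\Big)\qquad(4\le|t|\le N).
\]
Compress this convolution to the functions on $(0,N)$ that are constant on unit
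intervals. The result is $\frac\pi{4\log4}H_N$ plus a matrix whose absolute row
and column sums are bounded. So $\kk_N\le C(\|D_m\otimes T\|+1)$, and
\eqref{odd} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Choose $l$ with $4^{l-1}<n\le4^l$. Then $\lceil\log_2n\rceil$ is $2l-1$ or
$2l$. By \eqref{odd} and Propositions~\ref{lower} and~\ref{upper},
$\sg_{\lceil\log_2n\rceil}$ is uniformly equivalent to $\kk_{4^l}$.
Proposition~\ref{thin} and Schur's test give $\kk_{4^l}=\kk_n+O(1)$. Since
$\kk_n\ge1/\pi$ and $\al_n\ge1$, Theorem~\ref{T1} shows that $\kk_{4^l}$,
$\kk_n$ and $\al_n$ are uniformly equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The operator $-S_j^2$ is the projection onto the $(j+1)$-st martingale
difference, and $S_iS_j=0$ for $i\ne j$. So, apart from its first term, a
martingale transform equals $(\sum\pm S_j)(\sum S_j)$. By \eqref{uncond},
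$\mm_m(UT)\le2\sg_m(U)\sg_m(T)$. Theorem~\ref{T3} gives the first inequality.

For the second we use the standard decoupling argument; see \cite{Mc}. Let
$d_i(x_{<i},x_i)$, $1\le i\le m$, be the martingale differences of $f$ with
respect to the digits. Let $(x_i')$ be an independent copy of $(x_i)$, and put
$f^*=\sum d_i(x_{<i},x_i')$. Generate each pair $(x_i,x_i')$ by five coin
tosses: four choose two digits, and the fifth decides whether to swap them.
Changing the sign of every fifth dyadic difference interchanges $\sum d_i$ and
$f^*$.

Moreover, $(D_mf)^*$ is half the difference of the two functions obtained from
$f^*$ by shifting all $x_i'$ by $-1$ and by $+1$. Both are distributed like
$f^*$. Therefore
\[
 \|UTD_mf\|\le\mm_{5m}(U)\,\|Tf^*\|\le2\,\mm_{5m}(U)\,\mm_{5m}(T)\,\|f\|.
\]
Splitting a martingale into five consecutive parts gives
$\mm_{5m}\le10\,\mm_m$. The assertion follows from \eqref{odd} and
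Theorem~\ref{T3}.
\end{proof}

\end{document}
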